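\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Lie}{\operatorname{\mathrm{Lie}}}
\newcommand{\Liemax}{\operatorname{\mathrm{Lie}^\mathrm{max}}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\cat}{\mathbin{\#}}

\begin{document}
\title[Large summands]{Large summands of \\ Lie powers and Lie modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B01, 20C30 (primary), 20C20 (secondary)}

\begin{abstract}
Let $F$ be a field of characteristic $p>0$. Bryant, Lim and Tan proved that, as $r\to\infty$ through integers which are not powers of $p$, almost all of the Lie power $L^r(V)$ splits off from $V^{\otimes r}$ and almost all of the Lie module $\Lie(r)$ is projective. We give a short elementary proof of both results. It applies to powers of $p$ as well, as those authors conjectured, and shows that the proportion left over is $O(r^{1-p})$.
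\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $V$ be a module of finite dimension $n$ for a group $G$ over a field $F$ of characteristic $p>0$. The tensor algebra $T(V)$ is a Lie algebra under $[u,v]=u\otimes v-v\otimes u$, and the Lie power $L^r(V)$ is the $FG$-submodule of $V^{\otimes r}$ spanned by the left-normed products $[v_1,\dotsc,v_r]$ with $v_i\in V$. Witt's dimension formula \cite[Theorem 5.11]{MKS}, before M\"obius inversion, reads
\begin{equation}\label{E:Witt}
\sum_{d\mid r} d\,\dim L^d(V)=n^r.
\end{equation}

If $p\mid r$ then $L^r(V)$ need not have a complement in $V^{\otimes r}$. Bryant, Lim and Tan \cite[Theorem 1.1]{BLT} showed that an asymptotically full part of it does, as long as $r$ avoids the powers of $p$, and they conjectured that this proviso is unnecessary. We prove their theorem and their conjecture together.

\begin{thm}\label{T:main1}
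There is a constant $c$, depending only on $p$, with the following property. Whenever $\dim V>1$ and $r\geqslant 1$, some $FG$-submodule $B^r(V)$ of $L^r(V)$ is a direct summand of both $L^r(V)$ and $V^{\otimes r}$ and satisfies
$$
\frac{\dim B^r(V)}{\dim L^r(V)}\geqslant 1-\frac{c}{r^{p-1}}.
$$
In particular, this ratio tends to $1$ as $r\to\infty$.
\end{thm}

There is a companion result for the symmetric group $\sym{r}$. Let $X$ be a vector space with basis $x_1,\dotsc,x_r$. The elements $[x_{1\pi},\dotsc,x_{r\pi}]$ with $\pi\in\sym{r}$ span the Lie module $\Lie(r)$, on which $\sym{r}$ acts from the right by permuting the letters $x_i$. Projective $F\sym{r}$-modules are injective, so the maximal projective submodules of $\Lie(r)$ are all isomorphic, by the Krull--Schmidt theorem. Let $\Liemax(r)$ be one of them.

This module arises in Selick and Wu's natural decompositions of tensor algebras and loop suspensions \cite{SW}. For $r=pk$ with $p\nmid k$, Erdmann and Schocker \cite{ES} parametrised the non-projective summands of $\Lie(r)$, and Erdmann and Tan \cite{ET} bounded $\dim\Liemax(r)$ from above. The limit in the next theorem was obtained in \cite[Theorem 1.2]{BLT} away from the powers of $p$, and was conjectured there in general. We know of no earlier proof of either conjecture.

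\begin{thm}\label{T:main2}
With the same constant $c$, we have, for all $r\geqslant 1$,
$$
\frac{\dim\Liemax(r)}{\dim\Lie(r)}\geqslant 1-\frac{c}{r^{p-1}}.
$$
In particular, this ratio tends to $1$ as $r\to\infty$.
\end{thm}

The proofs in \cite{BLT} rest on the decomposition theorem of Bryant and Schocker \cite{BS} and on a recurrence, taken from Bryant and Johnson \cite{BJ}, for the summands which that theorem provides. We use neither result, and our summands are defined differently. Besides elementary facts on finite-dimensional algebras, we quote only \eqref{E:Witt} and the Dynkin--Specht--Wever identity \eqref{E:DSW}.

The method is as follows. The bracketing operator $\omega_r\in F\sym{r}$ has a right multiple $b$ which is idempotent and has the same image as $\omega_r$ on every simple module. We take $B^r(V)=bV^{\otimes r}$. We must then show that $\omega_r$ loses little rank when $V^{\otimes r}$ is replaced by the direct sum of its composition factors. For this we bound the rank of $\omega_r$ by a function which is additive on exact sequences and exceeds that rank by very little.

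The additive function comes from the triangular action of the descent algebra on products of Lie elements, due to Garsia and Reutenauer \cite[Theorem 2.1]{GR}. The idea of reducing this action modulo $p$, so as to separate $L^r(V)$ from most of the Poincar\'e--Birkhoff--Witt filtration of $V^{\otimes r}$, belongs to Erdmann and Schocker \cite{ES} and Bryant and Schocker \cite[\S3]{BS}. These are the works closest to our argument, and we prove the small part of them that we need. What we add is the application to simple modules in Lemma~\ref{L:key} and the estimates which follow it.

Sections \ref{S:powers} and \ref{S:modules} contain the proofs of Theorems \ref{T:main1} and \ref{T:main2}, respectively. The field $F$ may be finite or infinite, and modules are finite-dimensional. We write $\ell(\lambda)$ for the number of parts of a partition $\lambda$ and $|\lambda|$ for their sum.

\section{Lie powers}\label{S:powers}

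Our aim here is Theorem \ref{T:main1}. Fix $r$, write $A=F\sym{r}$, and suppose that $n=\dim V\geqslant 2$.

The algebra $A$ acts from the left on $V^{\otimes r}$ by $\pi(v_1\otimes\dotsb\otimes v_r)=v_{1\pi}\otimes\dotsb\otimes v_{r\pi}$, and this action commutes with $G$. It acts on $X^{\otimes r}$ in the same way, and we identify $f\in A$ with $f(x_1\otimes\dotsb\otimes x_r)$. Thus $A$ is the multilinear part of $X^{\otimes r}$; left multiplication by $\sym{r}$ permutes the places, and right multiplication permutes the letters. Put $\omega_r=[x_1,\dotsc,x_r]\in A$, so that $L^r(V)=\omega_rV^{\otimes r}$ and $\Lie(r)=\omega_rA$. The Dynkin--Specht--Wever identity (see \cite[Theorem 1.4]{R}), which holds in $\mathbb{Z}\sym{r}$, is
\begin{equation}\label{E:DSW}
\omega_r^2=r\omega_r.
\end{equation}

We begin with a standard lifting of idempotents.

\begin{lem}\label{L:b}
There is an idempotent $b\in\omega_rA$ such that $bD=\omega_rD$ for every simple left $A$-module $D$.
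\end{lem}

\begin{proof}
Let $J$ be the radical of $A$. Since $A/J$ is semisimple, there exists $y\in\omega_rA$ with $y^2-y\in J$ and $yA+J=\omega_rA+J$. For a large power $q$ of $p$ we have $y^{2q}-y^q=(y^2-y)^q=0$. Hence $b=y^q$ is an idempotent in $\omega_rA$, congruent to $y$ modulo $J$. As $JD=0$, we obtain $bD=yAD=\omega_rAD=\omega_rD$.
\end{proof}

We fix such a $b$, independently of $V$.

Let $I_l$ be the span of those elements $u_1\otimes\dotsb\otimes u_j$ of $A$ in which $j\leqslant l$ and each $u_i$ is a left-normed Lie product of one or more letters. This gives a chain of right ideals $0=I_0\subseteq I_1\subseteq\dotsb\subseteq I_r=A$. By the Jacobi identity, the bracket of two left-normed products is a linear combination of left-normed products. Hence \emph{permuting the factors of $u_1\otimes\dotsb\otimes u_l$ does not change it modulo $I_{l-1}$}.

For $f\in F\sym{s}$ and $g\in F\sym{t}$, write $f\cat g$ for the image of $f\otimes g$ under the usual embedding of $F\sym{s}\otimes F\sym{t}$ in $F\sym{s+t}$. For a partition $\lambda=(\lambda_1,\dotsc,\lambda_l)$, put $\omega_\lambda=\omega_{\lambda_1}\cat\dotsb\cat\omega_{\lambda_l}$. This is the tensor product of the left-normed Lie products on consecutive blocks of $\lambda_1,\dotsc,\lambda_l$ letters. Sorting factors by degree, we see that
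\begin{equation}\label{E:span}
I_l=I_{l-1}+\sum_{|\lambda|=r,\ \ell(\lambda)=l}\omega_\lambda A.
\end{equation}
Finally, let $\mathcal{P}$ be the set of partitions $\lambda\neq(r)$ of $r$ such that
\begin{equation}\label{E:P}
\prod_i(1+z^{\lambda_i})=1+z^r\quad\text{in } F[z].
\end{equation}

\begin{lem}\label{L:key}
For each $\lambda\in\mathcal{P}$, let $e_\lambda\in A$ be an idempotent such that
\begin{equation}\label{E:cover}
\omega_\lambda e_\lambda\equiv\omega_\lambda \pmod{I_{\ell(\lambda)-1}}.
\end{equation}
Then, for every left $A$-module $M$,
$$
\dim\omega_rM\leqslant\dim bM+\sum_{\lambda\in\mathcal{P}}\dim e_\lambda M.
$$
\end{lem}

\begin{proof}
For a sequence $u_1,\dotsc,u_l$ in $T(X)$ and a subset $S$ of $\{1,\dotsc,l\}$, write $S'$ for the complement of $S$ and $u_S$ for the product of the $u_i$ with $i\in S$, in their given order. For $0<j<r$, put $\beta_j=\sum_{|S|=j}x_S\otimes x_{S'}\in A$, where $S\subseteq\{1,\dotsc,r\}$.

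Let $\Delta:T(X)\to T(X)\otimes T(X)$ be the algebra homomorphism given by $\Delta(x_i)=x_i\otimes1+1\otimes x_i$. Then $\beta_j$ acts on $X^{\otimes r}$ by applying $\Delta$, taking the component of bidegree $(j,r-j)$, and multiplying. The equation $\Delta(u)=u\otimes1+1\otimes u$ is preserved by brackets, so it holds for every Lie product $u$ of letters. Hence, if $u_1\otimes\dotsb\otimes u_l\in A$, where the $u_i$ are left-normed products whose degrees form the partition $\lambda$, we have
\begin{equation}\label{E:triangular}
\beta_j(u_1\otimes\dotsb\otimes u_l)=\sum_{\deg u_S=j}u_S\otimes u_{S'}
\equiv\gamma_j(\lambda)\,u_1\otimes\dotsb\otimes u_l \pmod{I_{l-1}},
\end{equation}
where $\gamma_j(\lambda)$ is the coefficient of $z^j$ in $\prod_i(1+z^{\lambda_i})$.

Let $R$ be the subalgebra of $A$ generated by $1$ and the $\beta_j$. For a left $R$-module $N$, let $h(N)$ be the number of factors in a composition series of $N$ which are annihilated by all the $\beta_j$. Such factors are one-dimensional, and $h$ is additive on short exact sequences. By \eqref{E:triangular} with $l=1$, we have $\beta_j\omega_r=0$ for all $j$. Thus
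\begin{equation}\label{E:lower}
\dim\omega_rM\leqslant h(M).
\end{equation}

Now let $D$ be a simple left $A$-module. By \eqref{E:triangular}, the subspaces $I_lD$ are $R$-submodules. By \eqref{E:span}, $I_lD/I_{l-1}D$ is the sum of the images $D_\lambda$ of the subspaces $\omega_\lambda D$ with $\ell(\lambda)=l$. On $D_\lambda$ each $\beta_j$ acts as the scalar $\gamma_j(\lambda)$, and these scalars all vanish in $F$ only if $\lambda=(r)$ or $\lambda\in\mathcal{P}$. Since $I_lD/I_{l-1}D$ is a quotient of the $R$-module $\bigoplus_{\ell(\lambda)=l}D_\lambda$, we obtain
$$
h(D)\leqslant\dim D_{(r)}+\sum_{\lambda\in\mathcal{P}}\dim D_\lambda.
$$
Here $D_{(r)}=\omega_rD=bD$. For $\lambda\in\mathcal{P}$, \eqref{E:cover} shows that $\omega_\lambda$ maps $e_\lambda D$ onto $D_\lambda$. Therefore
$$
h(D)\leqslant\dim bD+\sum_{\lambda\in\mathcal{P}}\dim e_\lambda D.
$$
Because $b$ and the $e_\lambda$ are idempotents, both sides are additive on short exact sequences of $A$-modules. Summing over the composition factors $D$ of the $A$-module $M$ gives the same inequality for $M$, and \eqref{E:lower} completes the proof.
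\end{proof}

It remains to choose the $e_\lambda$ with small rank and to add up their ranks. For a positive integer $a$ and a partition $\lambda$, define
$$
w(a)=\min\{11/12,\,2/a\},\qquad w(\lambda)=\prod_iw(\lambda_i).
$$

\begin{lem}\label{L:e}
For each partition $\lambda$ of $r$, there is an idempotent $e_\lambda\in A$ which satisfies \eqref{E:cover} and $\dim e_\lambda V^{\otimes r}\leqslant2w(\lambda)n^r$.
\end{lem}

\begin{proof}
Choose $d\in\{2,3\}$ with $d\neq p$. We cut $\lambda$ into consecutive segments of the three kinds below, using as many of the second kind as possible. To a segment $\nu$ with $|\nu|=s$ we attach an idempotent $e\in F\sym{s}$, and we put $\rho=n^{-s}\dim eV^{\otimes s}$.
\begin{enumerate}
\item[(i)] \emph{A single part $s\geqslant3$.} Choose $a\in\{s-1,s\}$ with $p\nmid a$, and let $e=\omega_a/a\in F\sym{a}\subseteq F\sym{s}$. This is an idempotent by \eqref{E:DSW}. Since $\omega_s=[\omega_{s-1},x_s]$ is a left multiple of $\omega_{s-1}$, we have $\omega_se=\omega_s$ for either value of $a$. By \eqref{E:Witt}, $\rho\leqslant1/a\leqslant2/s=w(\nu)$.

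\item[(ii)] \emph{A run of $d$ parts equal to $a$, where $a\leqslant2$.} Let $H$ be the group of order $d$ which cyclically permutes the $d$ consecutive blocks of length $a$, and let $e$ be the average of its elements. Then $\omega_\nu e$ is the average of the products obtained by cyclically permuting the $d$ factors of $\omega_\nu$. The rank of $e$ is the number of $H$-orbits on the $n^s$ words in a basis of $V$. Only $n^a\leqslant n^s/2$ of these words are fixed, so $\rho\leqslant3/4<(11/12)^3\leqslant w(\nu)$.

\item[(iii)] \emph{A remaining part equal to $1$ or $2$.} Let $e=1$, so that $\rho=(12/11)w(\nu)$. There are at most $2(d-1)\leqslant4$ such segments.
\end{enumerate}
Let $e_\lambda$ be the $\#$-product of these idempotents. Then $\omega_\lambda e_\lambda$ is an average of products obtained by permuting the factors of $\omega_\lambda$, which gives \eqref{E:cover}. Also, $n^{-r}\dim e_\lambda V^{\otimes r}$ is the product of the numbers $\rho$, and so is at most $(12/11)^4w(\lambda)\leqslant2w(\lambda)$.
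\end{proof}

Let $K=\prod_{i\geqslant0}(1-w(2^i))^{-1}$. This product converges, since $w(2^i)<1$ for all $i$ and $\sum_iw(2^i)<\infty$.

\begin{lem}\label{L:sum}
We have $\sum_{\lambda\in\mathcal{P}}w(\lambda)\leqslant(2pK^2/r)^p$.
\end{lem}

\begin{proof}
Write $r=p^mk$ with $p\nmid k$. Let $\mathcal{Q}$ be the set of all partitions, including the empty one, whose parts lie in $\{k,pk,p^2k,\dotsc\}$. Since $w(p^ik)\leqslant w(2^i)$,
$$
\sum_{\mu\in\mathcal{Q}}w(\mu)=\prod_{i\geqslant0}(1-w(p^ik))^{-1}\leqslant K.
$$
Fix $s\geqslant1$. A partition $\nu\in\mathcal{Q}$ of $s$ is determined by the partition $\mu$ left after deleting its largest part $\nu_1$, and $w(\nu_1)\leqslant2/\nu_1\leqslant2(\ell(\mu)+1)/s$. Moreover, $\ell(\mu)+1$ is the number of ways of cutting $\mu$ into an initial and a final segment, either of which may be empty. Hence
\begin{equation}\label{E:sum}
\sum_{\nu\in\mathcal{Q},\ |\nu|=s}w(\nu)
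\leqslant\frac2s\sum_{\mu\in\mathcal{Q}}(\ell(\mu)+1)w(\mu)
\leqslant\frac2s\Big(\sum_{\mu\in\mathcal{Q}}w(\mu)\Big)^2
\leqslant\frac{2K^2}{s}.
\end{equation}

Now let $\lambda\in\mathcal{P}$ have smallest part $a$. Since $a<r$, comparing coefficients of $z^a$ in \eqref{E:P} shows that the multiplicity of $a$ is divisible by $p$. Merge $p$ parts equal to $a$ into one part $pa$. This preserves \eqref{E:P}, because $(1+z^a)^p=1+z^{pa}$, so we may repeat the process until we reach $(r)$. It follows that every part of $\lambda$ has the form $r/p^i$. The last step merges $p$ parts equal to $r/p$, so $\lambda$ is the union of $p$ partitions of $r/p$, each belonging to $\mathcal{Q}$. Thus $\mathcal{P}$ is empty unless $p\mid r$, and in that case $\sum_{\lambda\in\mathcal{P}}w(\lambda)$ is at most the $p$th power of the left-hand side of \eqref{E:sum} with $s=r/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
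Let $B^r(V)=bV^{\otimes r}$. As $b$ is an idempotent commuting with $G$, this is a direct summand of $V^{\otimes r}$. It lies in $L^r(V)$, because $b\in\omega_rA$, and so it is a direct summand of $L^r(V)$ too. Lemmas \ref{L:key}, \ref{L:e} and \ref{L:sum} give
$$
\dim L^r(V)-\dim B^r(V)\leqslant2n^r(2pK^2/r)^p.
$$
By \eqref{E:Witt}, $r\dim L^r(V)\geqslant n^r-\sum_{d\mid r,\,d<r}n^d$. The last sum is at most $n^r/2$: this is clear for $r\leqslant3$, and for $r\geqslant4$ the sum is at most $2n^{r/2}\leqslant n^r/2$. Hence $\dim L^r(V)\geqslant n^r/(2r)$, and so, with $c=4(2pK^2)^p$,
\begin{equation}\label{E:ratio}
\frac{\dim B^r(V)}{\dim L^r(V)}=\frac{\dim bV^{\otimes r}}{\dim\omega_rV^{\otimes r}}\geqslant1-\frac{c}{r^{p-1}},
\end{equation}
as required.
\end{proof}

\section{Lie modules}\label{S:modules}

Neither $b$ nor $c$ depends on $V$. We may therefore deduce Theorem \ref{T:main2} from \eqref{E:ratio} by keeping $r$ fixed and letting $n=\dim V$ grow.

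\begin{lem}\label{L:limit}
For every $f\in A$, we have $n^{-r}\dim fV^{\otimes r}\to(\dim fA)/r!$ as $n\to\infty$.
\end{lem}

\begin{proof}
The group $\sym{r}$ permutes the words of length $r$ in a basis of $V$. Those with no repeated letter form $\binom nr$ regular orbits, and at most $\binom r2n^{r-1}$ words remain. Hence $\dim fV^{\otimes r}=\binom nr\dim fA+O(n^{r-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Since $b$ is an idempotent in $\omega_rA$, the right ideal $bA$ is a projective submodule of $\omega_rA=\Lie(r)$. By Lemma \ref{L:limit} and \eqref{E:ratio},
\[
\frac{\dim\Liemax(r)}{\dim\Lie(r)}\geqslant\frac{\dim bA}{\dim\omega_rA}
=\lim_{n\to\infty}\frac{\dim bV^{\otimes r}}{\dim\omega_rV^{\otimes r}}
\geqslant1-\frac{c}{r^{p-1}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BJ} R. M. Bryant and M. Johnson, Lie powers and Witt vectors, \emph{J. Algebraic Combin.} \textbf{28} (2008), 169--187.

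\bibitem{BLT} R. M. Bryant, K. J. Lim and K. M. Tan, Asymptotic behaviour of Lie powers and Lie modules, arXiv:1009.0974.

\bibitem{BS} R. M. Bryant and M. Schocker, The decomposition of Lie powers, \emph{Proc. London Math. Soc.} (3) \textbf{93} (2006), 175--196.

\bibitem{ES} K. Erdmann and M. Schocker, Modular Lie powers and the Solomon descent algebra, \emph{Math. Z.} \textbf{253} (2006), 295--313.

\bibitem{ET} K. Erdmann and K. M. Tan, The Lie module of the symmetric group, arXiv:0906.5390.

\bibitem{GR} A. M. Garsia and C. Reutenauer, A decomposition of Solomon's descent algebra, \emph{Adv. Math.} \textbf{77} (1989), 189--262.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group Theory}, Interscience, New York, 1966.

\bibitem{R} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, Oxford, 1993.

\bibitem{SW} P. Selick and J. Wu, On natural coalgebra decompositions of tensor algebras and loop suspensions, \emph{Mem. Amer. Math. Soc.} \textbf{148} (2000), no.~701.

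\end{thebibliography}

\end{document}
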